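\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[The one-phase Bernstein theorem]{A Short Proof of the Bernstein Theorem\\ for One-Phase Free Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Engelstein, Fern\'andez-Real and Yu proved that, in low dimensions, half-plane solutions are the only entire viscosity solutions of the classical or the thin one-phase problem whose contact set is a continuous subgraph. We give a shorter proof, under the same hypotheses and in the same dimensions.

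The main step is that such solutions minimize the energy. In the classical case we obtain it with no regularity theory for free boundaries. In the thin case we need only the interior theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns nonnegative viscosity solutions of the \emph{classical one-phase problem} in $\R^n$,
\begin{equation}\label{eq:cl}
\left\{
\begin{array}{rcll}
\Delta u&=&0&\quad\text{in}\quad \{u>0\},\\
|\nabla u|&=&1&\quad\text{on}\quad F(u),
\end{array}
\right.
\end{equation}
and of the \emph{thin one-phase problem} for functions $u(x,y)$ on $\R^n\times\R$ that are even in $y$,
\begin{equation}\label{eq:th}
\left\{
\begin{array}{rcll}
\Delta u&=&0&\quad\text{in}\quad \R^{n+1}\setminus\Lambda(u),\\
\partial_\nu^{1/2}u&=&1&\quad\text{on}\quad F(u).
\end{array}
\right.
\end{equation}
We identify $\R^n$ with $\{y=0\}$. In both problems the \emph{contact set} $\Lambda(u)$ is the zero set of $u$ in $\R^n$, and the \emph{free boundary} $F(u)$ is its boundary in $\R^n$.

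Entire solutions need not be flat, even in the plane \cite{HHP11}. In analogy with Bernstein's problem, Engelstein--Fern\'andez-Real--Yu \cite{EFY23} studied those with
\begin{equation}\label{eq:graph}
\Lambda(u)=\{(x',x_n): x_n\le f(x')\}\quad\text{for a continuous } f:\R^{n-1}\to\R .
\end{equation}
We call such solutions \emph{graphical}. The four theorems stated below are all due to \cite{EFY23}, and so is the overall plan: a graphical solution is monotone, hence minimizing, hence flat. Our contribution is a simpler way through these steps, above all the second.

\subsection{The classical regime}
The energy associated with \eqref{eq:cl} is the Alt--Caffarelli functional \cite{AC81}
\[
\J_B(v)=\int_B|\nabla v|^2+\chi_{\{v>0\}} .
\]
A \emph{minimizing cone} is a nonzero $1$-homogeneous global minimizer. Let $n^*_{\rm local}$ be the largest dimension in which every minimizing cone is a \emph{half-plane solution} $(x\cdot e)_+$, $|e|=1$. One has $4\le n^*_{\rm local}\le 6$ by \cite{CJK04,JS15,DJ09}, and the recent preprint \cite{OAI26} gives $n^*_{\rm local}=6$. The value plays no role here.

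\begin{thm}\label{thm:main}
Let $n\le n^*_{\rm local}+1$. Every graphical viscosity solution of \eqref{eq:cl} in $\R^n$ is a translate of a half-plane solution.
\end{thm}

Most of the difficulty lies in the next statement, which holds in all dimensions.

\begin{thm}\label{thm:min}
A graphical viscosity solution of \eqref{eq:cl} in $\R^n$ is, in every ball, the unique minimizer of $\J$ with its own boundary values.
\end{thm}

The proof in \cite{EFY23} slides inf- and sup-convolutions of $u$ until they touch a minimizer $w$. Contact in the interior is excluded by the regularity theory for $F(w)$. Contact on the fixed boundary, to which $F(w)$ may stick, is excluded by the boundary regularity theorem of Chang-Lara and Savin \cite{CS19}.

We use none of these tools. The point is that both $u$ and $w$ obey a gradient bound with the sharp constant $1$. So, for $\theta<1$ and small $\eps>0$, the functions
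\[
\theta(u-\eps)_+\qquad\text{and}\qquad\theta(w-\eps)_+
\]
are strict supersolutions, and each is the positive part of a function that is harmonic \emph{across} its free boundary. The second is therefore an admissible test function for $u$. Translates of the first can be compared with $w$ by one integration by parts. That comparison involves no contact point, so the question of stickiness never arises.

Once $u$ is a minimizer, it remains to classify monotone cones. As in \cite[Proposition 6.4]{DS15} and \cite{EFY23}, we apply Hopf's lemma in an extremal direction of monotonicity; here that direction comes from the intermediate value theorem. We then conclude with the Weiss formula, as do Edelen--Li--Zhu \cite{ELZ26}, who treat monotone minimizers by an integral estimate for Jacobi fields.

\subsection{The thin regime}
For \eqref{eq:th}, the energy of Caffarelli--Roquejoffre--Sire \cite{CRS10} is
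\[
\J^0_B(v)=\int_B|\nabla v|^2+\frac\pi2\,\mathcal H^n\big(\{v>0\}\cap B\cap\R^n\big).
\]
Cones are now $\frac12$-homogeneous, and the half-plane solutions are $U(x\cdot e,y)$ with $|e|=1$ and $U(t,y)=\operatorname{Re}\sqrt{t+iy}$. Let $n^*_{\rm thin}$ be the largest $n$ for which these are the only minimizing cones in $\R^{n+1}$.

\begin{thm}\label{thm:mainthin}
Let $n\le n^*_{\rm thin}+1$. Every graphical viscosity solution of \eqref{eq:th} in $\R^{n+1}$ is a translate of a half-plane solution.
\end{thm}

\begin{thm}\label{thm:minthin}
A graphical viscosity solution of \eqref{eq:th} in $\R^{n+1}$ is a global minimizer of $\J^0$.
\end{thm}

To control stickiness in this setting, \cite[Section 8]{EFY23} proves optimal regularity and nondegeneracy up to the fixed boundary. We observe that the \emph{interior} estimates, applied at the scale of the distance to the boundary, already exclude it (Lemma~\ref{lem:stick}). After that it suffices to slide the graph of $f$, as a set, and to use multiples of the minimizer as test functions.

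\subsection{Structure of the paper}
Sections \ref{sec:2} to \ref{sec:4} contain the complete proof of Theorems \ref{thm:main} and \ref{thm:min}. Sections \ref{sec:5} to \ref{sec:7} do the same for Theorems \ref{thm:mainthin} and \ref{thm:minthin}. The standard results that we quote are listed in Sections \ref{sec:2} and \ref{sec:5}. No result of \cite{EFY23} is used.

We assume $n\ge2$ throughout. If $n=1$, then after a translation $u=\alpha x_+$ or, by the conformal map $\sqrt{x+iy}$, $u=\alpha U$; the free boundary condition gives $\alpha=1$.

\section{Preliminaries: the classical regime}\label{sec:2}

A \emph{viscosity solution} in an open set $\Omega$ is a continuous $v\ge0$, harmonic in $\{v>0\}$, which no strict classical subsolution touches from below, and no strict classical supersolution touches from above, at a point of $F(v)$; see \cite{CS05}. We use only the following instance of this condition.

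\begin{enumerate}[label=(V),leftmargin=*]
\item\label{V} Let $\varphi$ be harmonic near $x_0\in F(v)$, with $\varphi(x_0)=0$ and $\nabla\varphi(x_0)\ne0$. If $\varphi_+\le v$ near $x_0$, then $|\nabla\varphi(x_0)|\le1$. If $\varphi_+\ge v$ near $x_0$, then $|\nabla\varphi(x_0)|\ge1$.
\end{enumerate}

A \emph{minimizer} in a ball $B$ is a nonnegative $w\in H^1(B)$ of least energy among nonnegative functions with the same trace. A \emph{global minimizer} is a minimizer in every ball. The following facts are classical \cite{AC81,Wei99}; see the book \cite{Vel23}, and \cite{KN77} for higher regularity. Theorem~\ref{thm:min} needs only the first.

\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item\label{M1} For every nonnegative $u\in H^1(B)$ there is a minimizer with the trace of $u$. Minimizers are continuous in $B$ and are viscosity solutions there.

\item\label{M2} Let $v$ be a Lipschitz global minimizer with $0\in F(v)$. The Weiss energy
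\[
W(v,r)=r^{-n}\J_{B_r}(v)-r^{-n-1}\int_{\partial B_r}v^2
\]
is nondecreasing in $r$, and is constant only if $v$ is a cone. If $r_k\to0$ or $r_k\to\infty$, a subsequence of $v(r_k\,\cdot)/r_k$ converges locally uniformly to a minimizing cone $\bar v$ (a \emph{blow-up} or \emph{blow-down}), and $W(v,r_k)\to W(\bar v,1)$.

\item\label{M3} Call a free boundary point of a minimizer $v$ \emph{regular} if some blow-up there is a half-plane solution. Near such a point $\{v>0\}$ is a smooth domain, $v$ is smooth up to its boundary, and $|\nabla v|=1$ on $F(v)$. A free boundary point on the boundary of a ball contained in $\{v>0\}$ is regular.

\item\label{M4} If $n\le n^*_{\rm local}+1$, all free boundary points of a minimizing cone, except possibly the origin, are regular (dimension reduction).
\end{enumerate}

We also use two elementary facts. A continuous function $\zeta\ge0$ that is harmonic in $\{\zeta>0\}$ is subharmonic. Any $\zeta\in C(B)\cap H^1_0(B)$ belongs to $H^1_0(\{\zeta\ne0\})$, so that
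\begin{equation}\label{eq:orth}
\int_B\nabla\psi\cdot\nabla\zeta=0\qquad\text{if $\psi\in H^1(B)$ is harmonic in }\{\zeta\neq0\}.
\end{equation}
In particular, $\zeta\equiv0$ if $\zeta$ itself is harmonic in $\{\zeta\ne0\}$.

The sharp gradient bound is well known (see \cite[Section 6]{AC81} and \cite{KW24}). We include a proof that relies on \ref{V} alone.

\begin{lem}\label{lem:grad}
Let $v$ be a viscosity solution in $\Omega$ and let $x_0\in F(v)$. Then
\[
\limsup_{\{v>0\}\ni x\to x_0}|\nabla v(x)|\le1 .
\]
If $\Omega=\R^n$, then $\sup_{\{v>0\}}|\nabla v|\le1$, so $v$ is $1$-Lipschitz.
\end{lem}

\begin{proof}
Given $x\in\{v>0\}$ (close to $x_0$, in the first case), let $d=\dist(x,\Lambda(v))$. After a rotation, $\tilde v=v(x+d\,\cdot)/d$ is harmonic in $B_1$ and has a free boundary point at $e_1$. Let $\sigma$ be the normalized measure on $\partial B_1$. For $\delta>0$, the truncated Poisson integral
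\[
\varphi(z)=\int_{\{|\xi-e_1|>\delta\}}\frac{1-|z|^2}{|z-\xi|^n}\,\tilde v(\xi)\,d\sigma(\xi)
\]
is harmonic near $e_1$, at most $\tilde v$ in $B_1$, and nonpositive outside $B_1$. Thus $|\nabla\varphi(e_1)|\le1$ by \ref{V}. Letting $\delta\downarrow0$,
\begin{equation}\label{eq:poisson}
\int\frac{2\,\tilde v(\xi)}{|\xi-e_1|^n}\,d\sigma(\xi)\le1 .
\end{equation}
In particular $|\nabla v(x)|=|\nabla\tilde v(0)|\le n\tilde v(0)\le n2^{n-1}$.

Hence the upper limit or supremum in the statement is a finite number $L$. Take a sequence of points $x$ realizing it. A subsequence of the functions $\tilde v$ converges uniformly in $\overline{B_1}$ to a harmonic $\bar v\ge0$ with $\bar v(e_1)=0$ and $|\nabla\bar v|\le L=|\nabla\bar v(0)|$. By the strong maximum principle $\bar v$ is affine, so $\bar v(\xi)=L(1-\xi_1)=\frac L2|\xi-e_1|^2$ on $\partial B_1$. Fatou's lemma in \eqref{eq:poisson} gives $L\int|\xi-e_1|^{2-n}d\sigma\le1$. This integral equals $1$ by Newton's theorem (trivially if $n=2$).
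\end{proof}

\section{Minimality of graphical solutions: the classical regime}\label{sec:3}

For a graphical solution $u$ we write
\[
g(x)=x_n-f(x'),\qquad u_t=u(\,\cdot+te_n),\qquad\text{so that}\quad\Lambda(u_t)=\{g\le-t\}.
\]
Since $g(x+te_n)=g(x)+t$, an inequality $g\ge a$ that holds on an open set is strict there.

Monotonicity does not depend on the free boundary condition, and the next lemma serves for both problems. Passing to a limit of translates is a familiar device of the sliding method, cf.\ \cite{BCN97}.

\begin{lem}\label{lem:mono}
Let $v\ge0$ be uniformly continuous in $\R^N$ and harmonic in $\{v>0\}$, and let $z\in\R^N$. If $v(\cdot-z)=0$ on $\{v=0\}$, then $v(\cdot-z)\le v$ in $\R^N$.
\end{lem}

\begin{proof}
It suffices to show that $\zeta=(v(\cdot-z)-\kappa v)_+$ vanishes for every $\kappa>1$. Where $\zeta>0$, both $v(\cdot-z)$ and $v$ are positive, so $\zeta$ is subharmonic. Since $v(\cdot-z)\le v+C$, both $\zeta$ and $v$ are bounded on $\{\zeta>0\}$.

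Suppose that $M=\sup\zeta>0$, and let $\zeta(x_k)\to M$. Along a subsequence, $v(x_k+\cdot)\to\bar v\ge0$ locally uniformly. The subharmonic function $(\bar v(\cdot-z)-\kappa\bar v)_+$ attains its maximum $M$ at the origin, so it is constant. Thus $\bar v(\cdot-z)\ge\bar v+M$, and $\bar v(0)\ge \bar v(jz)+jM\ge jM$ for all $j\in\mathbb N$. This is absurd.
\end{proof}

For the rest of the section, $u$ is a graphical viscosity solution of \eqref{eq:cl} and $B$ is a ball.

\begin{cor}\label{cor:sep}
The function $u$ is nondecreasing in $x_n$. For each $s>0$ there is $\theta\in(0,1)$ such that, for all small $\eps>0$,
\[
u\le\theta(u_s-\eps)_+\qquad\text{and}\qquad u_{-s}\le\theta(u-\eps)_+\qquad\text{in }\overline B.
\]
\end{cor}

\begin{proof}
Monotonicity follows from Lemmas \ref{lem:grad} and \ref{lem:mono}. The function $u_s-u\ge0$ is harmonic in $\{g>0\}$ and positive on $\{g=0\}$. It therefore has a positive lower bound on the compact set $\overline B\cap\{g\ge0\}$, and $u=0$ on the rest of $\overline B$. This gives the first inequality. The second is the first on a translated ball.
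\end{proof}

Next we compare minimizers with positive parts of harmonic functions. Computations of this kind are commonly used to pass from minimality to viscosity properties; see, for instance, \cite{DS20}.

\begin{lem}\label{lem:comp}
Let $w$ be a minimizer in $B$, and let $\psi$ be Lipschitz in $\overline B$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item If $\Delta\psi=0$ and $|\nabla\psi|<1$ in $\{w>0\}$, and $w\le\psi_+$ on $\partial B$, then $w\le\psi_+$ in $B$.
\item If $\Delta\psi=0$ and $|\nabla\psi|>1$ in $B\cap\{\psi>0\}$, and $w\ge\psi_+$ on $\partial B$, then $w\ge\psi_+$ in $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v=\min\{w,\psi_+\}$ in case (i) and $v=\max\{w,\psi_+\}$ in case (ii), and let $A=\{v\ne w\}$. Every nonnegative $h\in H^1(B)$ satisfies, almost everywhere,
\[
|\nabla h|^2+\chi_{\{h>0\}}=\chi_{\{h>0\}}\big(|\nabla(h-\psi)|^2+1-|\nabla\psi|^2\big)+2\nabla\psi\cdot\nabla h .
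\]
Take $h=w$ and $h=\psi_+$, subtract, and integrate over $A$. The last terms cancel by \eqref{eq:orth} with $\zeta=w-v$. Hence
\[
0\ge\J_B(w)-\J_B(v)=\int_{A\cap\{w>0\}}|\nabla(w-\psi)|^2+\int_A(1-|\nabla\psi|^2)\big(\chi_{\{w>0\}}-\chi_{\{\psi>0\}}\big).
\]
On $A$ we have $w>0$ in case (i) and $\psi>0$ in case (ii), so the last integrand is nonnegative. Both integrals must vanish. Thus, almost everywhere in $A$, the functions $w$ and $\psi$ are positive and have the same gradient. So $\nabla(w-v)=0$, and $w=v$.
\end{proof}

Now let $w$ be any minimizer in $B$ with $w=u$ on $\partial B$. We show that $w$ and $u$ have the same contact set, one inclusion at a time.

\begin{lem}\label{lem:up}
We have $\{w>0\}\subset\{g>0\}$.
\end{lem}

\begin{proof}
Otherwise $t=-\inf_{\{w>0\}}g$ is positive, because $\{w>0\}$ is open. For the same reason $g>-t$ on $\{w>0\}$, so $u_t$ is harmonic there. Take $\theta$ and $\eps$ from Corollary~\ref{cor:sep} with $s=t$. By Lemma~\ref{lem:grad}, we may apply Lemma~\ref{lem:comp}(i) to $\psi=\theta(u_t-\eps)$, and we get $w\le\psi_+$. As $u_t$ is $1$-Lipschitz and vanishes on $\{g=-t\}$, it follows that
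\[
\eps<u_t\le g+t\qquad\text{on }\{w>0\}.
\]
This contradicts the definition of $t$.
\end{proof}

\begin{lem}\label{lem:down}
We have $\{w=0\}\subset\{g\le0\}$.
\end{lem}

\begin{proof}
Let $\xi\in\partial B$, let $\omega$ be the outer normal at $\xi$, and let $a<u(\xi)$. For large $M$, the affine function $a+M\omega\cdot(x-\xi)$ lies below $u$ on $\partial B$, hence below $w$ in $B$ by Lemma~\ref{lem:comp}(ii). Therefore
\begin{equation}\label{eq:lsc}
\liminf_{x\to\xi}w(x)\ge u(\xi)\qquad\text{for all }\xi\in\partial B .
\end{equation}

Suppose that $w$ vanishes at a point where $g=s>0$. Take $\theta$ from Corollary~\ref{cor:sep}, and set
\[
K_\eps=\{x\in B:\ g(x)\ge s,\ w(x)\le\eps\}\neq\emptyset .
\]
By \eqref{eq:lsc}, these sets are compact for small $\eps$. They decrease to a compact subset of $\{w=0\}$, so Lemma~\ref{lem:grad} gives $\theta|\nabla w|<1$ on $K_\eps\cap\{w>0\}$ for small $\eps$. By Sard's theorem, we can fix such an $\eps$ that is a regular value of $w$ and is admissible in Corollary~\ref{cor:sep}. Put $\varphi=\theta(w-\eps)$.

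Let $x_0$ maximize $g$ on $K_\eps$, and let $t=g(x_0)\ge s$. Then $w>\eps$ in $B\cap\{g>t\}=B\cap\{u_{-t}>0\}$. In particular $w(x_0)=\eps$, and $\zeta=(u_{-t}-\varphi_+)_+$ is harmonic where it is positive. On $\partial B$ we have $u_{-t}\le u_{-s}\le\varphi_+$, so $\zeta\equiv0$ by \eqref{eq:orth}. Thus $\varphi_+$ touches $u_{-t}$ from above at $x_0\in F(u_{-t})$, while $0<|\nabla\varphi(x_0)|<1$. This contradicts \ref{V}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
A minimizer $w$ with the trace of $u$ exists by \ref{M1}. By Lemmas \ref{lem:up} and \ref{lem:down}, $w-u\in H^1_0(B)$ is harmonic where it is nonzero. So $w=u$ by \eqref{eq:orth}.
\end{proof}

\section{Flatness: the classical regime}\label{sec:4}

\begin{prop}\label{prop:cone}
Let $n\le n^*_{\rm local}+1$. A minimizing cone $v$ with $\partial_nv\ge0$ is a half-plane solution.
\end{prop}

\begin{proof}
Let $G$ be a component of $\{v>0\}$. By \ref{M3} and \ref{M4}, $v$ is smooth in $\overline G\setminus\{0\}$. The function
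\[
\mu(e)=\min_{\overline G\cap\Sph}\partial_ev
\]
is continuous on $\Sph$, and $\mu(-e_n)\le0\le\mu(e_n)$. So $\mu(\tau)=0$ for some $\tau\in\Sph$. By homogeneity, the harmonic function $\partial_\tau v$ is nonnegative in $G$, and it vanishes at some $p\in\overline G\cap\Sph$. If $p\in\partial G$, then $\tau$ is orthogonal to the normal $\nu=\nabla v(p)$, and the free boundary condition gives
\[
\partial_\nu\partial_\tau v(p)=\tfrac12\partial_\tau|\nabla v|^2(p)=0 .
\]
By Hopf's lemma, or by the strong maximum principle if $p\in G$, we get $\partial_\tau v\equiv0$ in $G$.

Consequently $G+\R\tau=G$, so $G$ is also a cone with vertex $\tau$. Its boundary is smooth at $\tau$, so $G$ is a half-space. By \ref{M3} the origin is a regular point. Since $v$ is its own blow-up, it is a half-plane solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:grad}, Corollary~\ref{cor:sep} and Theorem~\ref{thm:min}, $u$ is a Lipschitz global minimizer with $\partial_nu\ge0$. Place the origin at a point where a ball contained in $\{u>0\}$ touches $F(u)$. A blow-up there is a half-plane solution by \ref{M3}, and so is a blow-down by Proposition~\ref{prop:cone}. By \ref{M2}, $W(u,r)$ has the same limit at $0$ and at $\infty$, hence is constant. Thus $u$ is a cone and coincides with its blow-up.
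\end{proof}

\section{Preliminaries: the thin case}\label{sec:5}

We write $X=(x,y)$. Balls $B\subset\R^{n+1}$ are centered on $\R^n$, and $B'=B\cap\R^n$. Solutions and minimizers are even in $y$. (An even function that minimizes among even competitors minimizes among all: reflect the cheaper half of a competitor.)

A \emph{viscosity solution} of \eqref{eq:th} is a continuous $v\ge0$, harmonic off $\Lambda(v)$, that cannot be touched at a point of $F(v)$ from below by a strict subsolution, or from above by a strict supersolution \cite{DR12}. A \emph{strict subsolution} is a continuous even function $\phi\ge0$, defined near the point, that is $C^2$ and subharmonic off $\Lambda(\phi)$, has a $C^2$ free boundary, and satisfies
\begin{equation}\label{eq:exp}
\phi(p+X)=\alpha(p)\,U(x\cdot\nu(p),y)+o(|X|^{1/2})\qquad\text{at each }p\in F(\phi)
\end{equation}
with $\alpha(p)>1$. Here $\nu$ is the unit normal in $\R^n$ pointing into $\{\phi>0\}$. For a \emph{strict supersolution}, $\phi$ is superharmonic off $\Lambda(\phi)$ and $\alpha(p)<1$.

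We quote the following interior results from De Silva--Savin \cite{DS15}. The constants depend only on $n$.

\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T1} If $v$ is a viscosity solution in $B_2$ and $0\in F(v)$, then $v\le C\dist(\cdot,F(v))^{1/2}$ on $B_1'$ and $\|v\|_{C^{1/2}(B_1)}\le C(1+v(0,1))$ (Lemma 2.5).

\item\label{T2} Minimizers with a given even nonnegative trace exist. They are locally $C^{1/2}$, subharmonic, and harmonic off their contact set. If $w$ is a minimizer in $B_d(x)$, then
\[
w(x)=0\ \Longrightarrow\ \sup_{B'_{d/2}(x)}w\le Cd^{1/2},\qquad
w(x)>0\ \Longrightarrow\ \sup_{B_d(x)}w\ge cd^{1/2}.
\]
(The first implication is Corollary 3.4. For the second, assume $w\le d^{1/2}$, and use Lemma 3.6 or Corollary 3.8 according to whether $B'_{d/4}(x)$ misses or meets $F(w)$.)

\item\label{T3} Define regular points as in \ref{M3}. Near a regular point of a minimizer $w$, the free boundary is a $C^2$ hypersurface separating the two phases, and $w$ satisfies \eqref{eq:exp} with $\alpha\equiv1$. A point at which a ball of $\R^n$ touches $F(w)$ from either side is regular (Theorem 2.6 and the proof of Proposition 3.13). If $p$ is regular and $\tau\in\R^n$ is tangent to $F(w)$ at $p$, then (Lemma 2.8)
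\begin{equation}\label{eq:tang}
\partial_\tau w(p+r\nu(p))=o(r^{1/2})\qquad\text{as }r\downarrow0.
\end{equation}

\item\label{T4} Statement \ref{M2} holds for global minimizers with $[v]_{C^{1/2}(\R^{n+1})}<\infty$, with the rescalings $r^{-1/2}v(r\,\cdot)$ and with $W(v,r)=r^{-n}\J^0_{B_r}(v)-\frac12r^{-n-1}\int_{\partial B_r}v^2$. Statement \ref{M4} holds for $n\le n^*_{\rm thin}+1$ (Theorems 3.11 and 4.1, and Section 5).
\end{enumerate}

\begin{lem}\label{lem:holder}
A graphical viscosity solution of \eqref{eq:th} satisfies $[u]_{C^{1/2}(\R^{n+1})}\le C$.
\end{lem}

\begin{proof}
Assume $0\in F(u)$. By \ref{T1} and scaling, $u(x,0)\le Cd^{1/2}\le C|x|^{1/2}$, where $d=\dist(x,\Lambda(u))$. Being nonnegative and harmonic in $\{y>0\}$, $u$ equals there the Poisson integral of $u(\cdot,0)$ plus $ay$, for some $a\ge0$. Harnack's inequality in $B_d(x)$ gives
\[
ad/2\le u(x,d/2)\le Cu(x,0)\le Cd^{1/2}.
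\]
By \eqref{eq:graph}, $d$ can be arbitrarily large, so $a=0$. Hence $u(0,R)\le CR^{1/2}$. Now apply \ref{T1} to $R^{-1/2}u(R\,\cdot)$ and let $R\to\infty$.
\end{proof}

\begin{rem}
This bound is stated in \cite[Lemma 5.5]{EFY23} for all entire solutions. Some hypothesis is needed, since $2^{-1/2}\operatorname{Re}\sqrt{1-(x+iy)^2}$ is a solution in $\R^{1+1}$ with linear growth.
\end{rem}

\section{Minimality of graphical solutions: the thin case}\label{sec:6}

Let $u$ be a graphical viscosity solution of \eqref{eq:th}, and define $g$ and $u_t$ as in Section~\ref{sec:3}. Sets such as $\{g\ge t\}$ are subsets of $\R^n$. The zero set of $u$ in $\R^{n+1}$ is $\Lambda(u)$, so $u$ is nondecreasing in $x_n$ by Lemmas \ref{lem:mono} and \ref{lem:holder}. Fix a ball $B$.

\begin{lem}\label{lem:septhin}
For each $s>0$ there are $\theta,\rho\in(0,1)$ such that, for all $t\ge s$ and all $z\in\R^n$ with $|z|\le\rho$,
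\[
u_{-t}(\cdot+z)\le\theta u\qquad\text{and}\qquad u\le\theta u_t(\cdot+z)\qquad\text{in }\overline B.
\]
\end{lem}

\begin{proof}
By monotonicity we may take $t=s$. The second inequality follows from the first in a larger ball, and the first reads
\[
b:=\theta^{-1}u_{-s}(\cdot+z)-u_{-s}\le u-u_{-s}.
\]
The right-hand side is positive off $\Lambda(u)$ by the strong maximum principle, and at least $c|y|$ in $\overline B$ by Hopf's lemma. By odd reflection, $u_{-s}/|y|$ extends continuously across $\{g<s\}\supset\Lambda(u)$. So, as $(\theta,z)\to(1,0)$, we have $b/|y|\to0$ uniformly in a fixed neighborhood of $\Lambda(u)\cap\overline B$. On the rest of $\overline B$, the right-hand side has a positive lower bound and $b\to0$ uniformly.
\end{proof}

Since $u$ is nonnegative, continuous and subharmonic, it belongs to $H^1(B)$. Let $w$ be a minimizer in $B$ with $w=u$ on $\partial B$. We first show that $F(w)$ can reach $\partial B$ only along $F(u)$.

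\begin{lem}\label{lem:stick}
Let $\xi\in\partial B'$. If $g(\xi)<0$, then $w=0$ on $B'$ near $\xi$. If $g(\xi)>0$, then $w>0$ on $B'$ near $\xi$.
\end{lem}

\begin{proof}
Let $x\in B'$ be close to $\xi$, let $\bar x\in\partial B'$ be the nearest point of $\partial B$, and let $d=|x-\bar x|$. The constants below do not depend on $x$.

Suppose $g(\xi)<0$. By odd reflection, $u$ is Lipschitz near $\xi$. So the harmonic extension $h$ of $u|_{\partial B}$ is $C^{3/4}$ in $\overline B$ near $\xi$, and $h(\bar x)=0$. As $w$ is subharmonic, $w\le h\le Cd^{3/4}$ in $B_d(x)$. For small $d$, \ref{T2} forces $w(x)=0$.

Suppose $g(\xi)>0$. Let $h$ now be the harmonic replacement of $w$ in $D=B\cap B_{6d}(x)$. With $q=2\bar x-x$, the maximum principle gives
\[
h(X)\ge\tfrac12u(\xi)\big(d^{n-1}|X-q|^{1-n}-4^{1-n}\big)\quad\text{in }D,
\]
so $h\ge c>0$ in $B_{d/2}(x)$. On the other hand, the trace inequality in $H^1_0(B_{6d}(x))$ and the minimality of $w$ give
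\[
\int_{B'_{d/2}(x)}(h-w)^2\le Cd\int_D|\nabla(h-w)|^2=Cd\int_D\big(|\nabla w|^2-|\nabla h|^2\big)\le Cd^{n+1}.
\]
For small $d$ this rules out $w\le Cd^{1/2}$ on $B'_{d/2}(x)$, and \ref{T2} forces $w(x)>0$.
\end{proof}

In the next two lemmas we slide the graph of $f$ and stop at distance $\rho$ from a phase of $w$, which produces a tangent ball. This is the geometric content of Caffarelli's sup-convolutions \cite{CS05}.

\begin{lem}\label{lem:downthin}
We have $\Lambda(w)\subset\{g\le0\}$.
\end{lem}

\begin{proof}
Let $K$ be the closure of $\Lambda(w)$, and suppose that $s=\max_Kg>0$. Take $\theta,\rho$ from Lemma~\ref{lem:septhin}. By Lemma~\ref{lem:stick} we may decrease $\rho$ so that $\rho<\dist(K\cap\partial B,\{g\ge s\})$. By continuity, there is $t>s$ with $\dist(K,\{g\ge t\})=\rho$. This distance is attained at points $x_0\in K\cap B$ and $x_0+z\in\{g=t\}$, where $|z|=\rho$.

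Let $\tilde u=u_{-t}(\cdot+z)$, so that $x_0\in F(\tilde u)$. We have $g(\cdot+z)\le t$ on $K$, since otherwise the distance would be less than $\rho$. Thus $\tilde u=0$ on $\Lambda(w)$, and $(\tilde u-\theta w)_+$ is harmonic where it is positive. It vanishes on $\partial B$ by Lemma~\ref{lem:septhin}, so $\tilde u\le\theta w$ in $B$ by \eqref{eq:orth}.

The ball $B'_\rho(x_0+z)$ misses $K$, so it touches $F(w)$ at $x_0$ from the positive side. By \ref{T3}, $\theta w$ is a strict supersolution near $x_0$. It touches the viscosity solution $\tilde u$ from above at $x_0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:upthin}
We have $B'\cap\{w>0\}\subset\{g>0\}$.
\end{lem}

\begin{proof}
Let $K$ be the closure of the relatively open set $P=B'\cap\{w>0\}$. If the claim fails, then $s=-\min_Kg>0$. Take $\theta,\rho$ from Lemma~\ref{lem:septhin}, with $\rho<\dist(K\cap\partial B,\{g\le-s\})$ by Lemma~\ref{lem:stick}. Choose $t>s$ with $\dist(K,\{g\le-t\})=\rho$, attained at $x_0\in K\cap B$ and $x_0+z\in\{g=-t\}$.

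Let $\tilde u=u_t(\cdot+z)$. We have $g(\cdot+z)\ge-t$ on $K$, with strict inequality on $P$. So $\tilde u>0$ on $P$, and $(w-\theta\tilde u)_+$ is harmonic where it is positive. As before, $w\le\theta\tilde u$ in $B$. The ball $B'_\rho(x_0+z)$ touches $F(w)$ at $x_0$ from the zero side. By \ref{T3}, $w/\theta$ is a strict subsolution near $x_0$. It touches $\tilde u$ from below at $x_0\in F(\tilde u)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minthin}]
By Lemmas \ref{lem:downthin} and \ref{lem:upthin}, $\Lambda(w)=\Lambda(u)\cap B$. Hence $w=u$ by \eqref{eq:orth}.
\end{proof}

\section{Flatness: the thin case}\label{sec:7}

\begin{prop}\label{prop:conethin}
Let $n\le n^*_{\rm thin}+1$. A minimizing cone $v$ of $\J^0$ with $\partial_nv\ge0$ is a half-plane solution.
\end{prop}

\begin{proof}
We have $v(-e_n)=0$. Also $v\not\equiv0$ on $\R^n$, since otherwise $v$ would be a multiple of $|y|$. So the compact set $\Gamma=F(v)\cap\Sph$ is nonempty, and it consists of regular points by \ref{T4}. The continuous function $\mu(e)=\min_\Gamma e\cdot\nu$ satisfies $\mu(-e_n)\le0\le\mu(e_n)$. Hence there are $\tau\in\Sph$ and $p\in\Gamma$ such that
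\[
\tau\cdot\nu\ge0\quad\text{on }F(v)\setminus\{0\},\qquad\tau\cdot\nu(p)=0 .
\]
Near $F(v)\setminus\{0\}$, the gradient of the signed distance to $F(v)$ is the normal $\nu$ at the nearest point, so the signed distance is nondecreasing in the direction $\tau$. A ray with direction $-\tau$ starting in $\Lambda(v)\setminus\R\tau$ therefore stays in $\Lambda(v)$. Such starting points are dense in $\Lambda(v)$, so $\Lambda(v)-t\tau\subset\Lambda(v)$ for all $t>0$. Since $v$ is globally $C^{1/2}$ by homogeneity, Lemma~\ref{lem:mono} gives $\partial_\tau v\ge0$.

Suppose that $\partial_\tau v\not\equiv0$, so that $\partial_\tau v>0$ off $\Lambda(v)$. Take a closed ball of $\R^n$, with diameter $[q,p]$, that meets $\Lambda(v)$ only at $p$. In coordinates where $q=0$ and $|p|=1$, consider the Kelvin transform
\[
\phi(X)=|X|^{1-n}\,U\Big(\frac{x\cdot p}{|X|^2}-1,\frac{y}{|X|^2}\Big).
\]
Away from $q$ it is continuous and subharmonic. It vanishes on $\Lambda(v)$ and at infinity, and $\phi(p+r\nu(p))\ge r^{1/2}$ for $0<r<1$. By the maximum principle, $\partial_\tau v\ge c\phi$ outside a small ball around $q$, for some $c>0$. This contradicts \eqref{eq:tang}.

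Thus $v$ is invariant in the direction $\tau$. Then $\tau\in F(v)$ is a regular point, and the blow-up of $v$ at $\tau$ is $v$ itself. So $v$ is a half-plane solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainthin}]
By Lemma~\ref{lem:holder} and Section~\ref{sec:6}, $u$ is a global minimizer with $[u]_{C^{1/2}}<\infty$ and $\partial_nu\ge0$. Place the origin at a point where a ball of $\R^n$ touches $F(u)$. By \ref{T3} and Proposition~\ref{prop:conethin}, a blow-up and a blow-down are both half-plane solutions. By \ref{T4}, $W(u,\cdot)$ is constant, so $u$ is a cone and coincides with its blow-up.
\end{proof}

\end{document}
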